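\documentclass[a4paper,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*)}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cnt}[1]{C^{#1}}
\newcommand{\hull}[1]{\mathcal{K}_{#1}}
\newcommand{\ext}[1]{{\textstyle\bigwedge_{#1}}}
\newcommand{\uD}{\mathrm{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\SEC}{\mathrm{SEC}}
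\newcommand{\SAC}{\mathrm{SAC}}
\newcommand{\QEC}{\mathrm{QEC}}
\newcommand{\STC}{\mathrm{STC}}
\newcommand{\SPC}{\mathrm{SPC}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{space}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\title{The Atomic Condition between Exposedness and Total Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine how the atomic condition $\AC$ for integrands on $k$-planes in~$\R^n$ compares with
  its neighbours. First we show that $\AC$ implies strict total convexity, which is stronger than
  strict polyconvexity. Next we identify the quadratic exposed condition with the interior of~$\AC$
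  in the $\cnt2$~topology. For all $2\le k\le n-2$ we then separate, by smooth examples, the scalar
  atomic, strong exposed, exposed, and atomic conditions and strict total convexity. Finally, in
  the same optimal range, every endomorphism of trace~$k$ is an average of the projections attached
  to some inner-product norm on~$\ext k\R^n$. Thus the rank condition (AC1) can fail with rank one,
  and stably so. This settles the three problems left open by Jakimiuk, Kolasi\'nski, and
  Le\'sniak.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $1\le k\le n-1$ and let $\Gr=\Gr(n,k)$ be the Grassmannian of $k$-dimensional subspaces
of~$\R^n$. An \emph{integrand} is a positive function $F$ of class~$\cnt1$ on~$\Gr$. The energy
$\int F(T)\ud V(x,T)$ of a $k$-varifold~$V$ has the first variation
\[
  \delta_FV(g)=\textstyle\int F(T)\tr\bigl(P_F(T)\,\uD g(x)\bigr)\ud V(x,T)\,,
\]
where $P_F(T)$ is a projection of~$\R^n$ onto~$T$, in general an oblique one; see~\ref{mr:P}.
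De~Philippis, De~Rosa, and Ghiraldin~\cite[Theorem~1.2]{DDG} proved that Allard's rectifiability
theorem extends to~$F$ exactly when $F$ satisfies the \emph{atomic condition}~$\AC$: for each
probability measure~$\mu$ over~$\Gr$ the rank of $\int P_F\ud\mu$ is at least~$k$, and it equals~$k$
only if $\mu$ is a Dirac measure. The first half of this requirement is called (AC1). It implies the
Michael--Simon inequality by~\cite[Theorem~1.6]{DGPR}.

Several more tangible conditions surround~$\AC$. De~Rosa and Tione~\cite{DT} introduced a sufficient
one, the scalar atomic condition. De~Rosa, Lei, and Young~\cite[Theorem~1.16]{DLY} found a necessary
one, strict polyconvexity. Jakimiuk, Kolasi\'nski, and Le\'sniak~\cite[1.1]{JKL} described $\AC$
through the compact convex set
\[
  \hull F=\conv\{P_F(T):T\in\Gr\}\,.
\]
Namely, $F\in\AC$ if and only if all the $P_F(T)$ are extreme in~$\hull F$ and every other point
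of~$\hull F$ has rank greater than~$k$. This led them to three exposed conditions. The strongest of
these is the hypothesis of the Allard-type regularity theorem of De~Rosa, Firester, and
Tsiamis~\cite[Theorem~1.1]{DFT}.

To state the conditions, set $Q_F=\id-P_F$. We call $L\in\End(\R^n)$ a \emph{normal} of~$F$ at
$T\in\Gr$ if
\[
  L|T=0\quad\text{and}\quad\tr(LP_F(S))\ge0\quad\text{for $S\in\Gr$}\,,
\]
and a \emph{strict normal} if, moreover, equality occurs only for $S=T$. (Our normals and~$\hull F$
are the adjoints of the corresponding objects in~\cite{JKL}.) We extend $F$ to simple $k$-vectors by
$F(\xi)=|\xi|F(\Sp\xi)$ and $F(0)=0$, where $\Sp\xi$ is the plane of~$\xi$, and we abbreviate
$(\ext kA)\xi$ to~$A\xi$. We write
\begin{itemize}
\item $F\in\SAC$ (\emph{scalar atomic condition}) if $Q_F(T)$ is a strict normal at~$T$ for
  each~$T$;
\item $F\in\SEC$ (\emph{strong exposed condition}) if there is a strict normal at each~$T$;
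\item $F\in\QEC$ (\emph{quadratic exposed condition}) if, for some $\Gamma>0$, there is at each~$T$
  a unit normal~$L$ with $\tr(LP_F(S))\ge\Gamma|S-T|^2$ for $S\in\Gr$;
\item $F\in\EC$ (\emph{exposed condition}) if $F\in\AC$ and each $P_F(T)$ is an exposed point
  of~$\hull F$;
\item $F\in\STC$ (\emph{strict total convexity}, cf.~\cite{BS}) if for each~$T$ there is a
  projection~$P$ onto~$T$ with $F(P\xi)<F(\xi)$ whenever $\xi\ne0$ is simple and $\Sp\xi\ne T$;
\item $F\in\SPC$ (\emph{strict polyconvexity}) if $F$ is \emph{associated} to a strictly convex norm
  on~$\ext k\R^n$, i.e., agrees with it on simple $k$-vectors.
\end{itemize}
It is shown in~\cite[4.14, 4.19]{JKL} that $\SAC\subseteq\SEC\subseteq\EC\subseteq\AC$, and
in~\cite[1.4]{JKL} that integrands associated to inner-product norms may violate (AC1) when
$2\le k\le n-3$. Three problems are left open there. Does $\SEC$ or~$\EC$ coincide
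with~$\AC$~\cite[4.21]{JKL}? Does a strictly convex, totally convex norm of class~$\cnt1$ always
give an $\AC$ integrand~\cite[5.17]{JKL}? Can (AC1) fail for inner-product norms in codimension
two~\cite[8.13]{JKL}? We answer all three.

\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

\begin{theorem}[see~\ref{thm:AC_STC}, \ref{prop:norms}, \ref{cor:codim1}, \ref{cor:lq},
  \ref{thm:STC_not_AC}, \ref{lem:one_pair}, and~\ref{thm:exposed}]
  \label{intro:chain}
  If $2\le k\le n-2$, then
  \[
    \SAC\subsetneq\SEC\subsetneq\EC\subsetneq\AC\subsetneq\STC\subsetneq\SPC\,,
  \]
  and each of the five differences contains an integrand of class~$\cnt\infty$. If $k\in\{1,n-1\}$,
  the six classes coincide.
\end{theorem}

\noindent So ``extreme'' cannot be replaced by ``exposed'' in~\cite[1.1]{JKL}. The inclusion
$\AC\subseteq\STC$ strengthens~\cite[Theorem~1.16]{DLY}, and its proof is elementary. Our example in
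$\STC\setminus\AC$ is associated to a strictly convex, totally convex norm of class~$\cnt1$. For
$\SPC\setminus\STC$ one may take the $\ell^q$~norm in Pl\"ucker coordinates with any $q>4$. These
integrands were known to fail~$\SAC$ by~\cite[Remark~2]{DFT}; we find that they fail~$\AC$. The last
sentence of the theorem is included for completeness; for $k=n-1$ compare~\cite[Theorem~1.3]{DDG}
and~\cite[4.23]{JKL}.

Among integrands of class~$\cnt2$, the gap between the exposed conditions and~$\AC$ lies entirely on
the boundary of~$\AC$.

\begin{theorem}[see~\ref{thm:interior}]
  \label{intro:interior}
  An integrand $F$ of class~$\cnt2$ satisfies~$\QEC$ if and only if all integrands in some
  $\cnt2$~neighbourhood of~$F$ satisfy~$\AC$.
\end{theorem}

\noindent The ``only if'' part is the stability theorem~\cite[6.8, 7.4]{JKL}. The converse shows
that the Caccioppoli-type inequality of~\cite[1.2]{JKL} and the regularity theorem of~\cite{DFT} are
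available for every integrand which satisfies~$\AC$ stably.

Our last result concerns (AC1). The set $\hull F$ lies in the affine hyperplane
$\mathcal A=\{A\in\End(\R^n):\tr A=k\}$, and $\Int\hull F$ denotes its interior relative
to~$\mathcal A$.

\begin{theorem}[see~\ref{lem:flow} and~\ref{thm:universal}]
  \label{intro:universal}
  Suppose $2\le k\le n-2$ and $A\in\mathcal A$. There is an integrand~$F$, associated to an
  inner-product norm on~$\ext k\R^n$, such that $A\in\Int\hull G$ for all integrands~$G$ uniformly
  close to~$F$. If $n\ge5$, one $F$ serves all $A$ in any given compact subset of~$\mathcal A$.
\end{theorem}

\noindent In particular, strictly polyconvex integrands violating (AC1) exist if and only if
$2\le k\le n-2$. The examples of~\cite[8.12]{JKL} need $n-k\ge3$ and produce averages of rank $k-1$.
Here we reach rank one, the least value compatible with the trace. The theorem also proves that the
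failure set has interior points, as suggested by the numerical experiments in~\cite[8.13(d)]{JKL}.
An explicit example on~$\Gr(4,2)$ is given in~\ref{ex:42}.

\subsection*{Organisation of the paper}
\addcontentsline{toc}{subsection}{Organisation of the paper}

Section~\ref{sec:notation} expresses $P_F$ in affine charts. Section~\ref{sec:total} deals with total
convexity, and section~\ref{sec:stability} proves~\ref{intro:interior}. Section~\ref{sec:separation}
contains the constructions which complete~\ref{intro:chain}. Section~\ref{sec:rank}
proves~\ref{intro:universal} and uses only formula~\eqref{eq:P}.

\section{Basic notions and notation}
\label{sec:notation}

\begin{miniremark}
  We put $m=n-k$. Euclidean scalar products and norms, also of matrices, are denoted by $\bullet$
  and~$|\cdot|$. The orthogonal projection onto~$S$ is~$S_\natural$, and
  $|S-T|=|S_\natural-T_\natural|$. \emph{Smooth} means of class~$\cnt\infty$, and regularity of norms
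  is meant away from the origin. The letters $\gamma$ and~$C$ stand for positive constants which may
  change from line to line.
\end{miniremark}

\begin{miniremark}
  \label{mr:P}
  The endomorphism $P_F(S)$ is characterised by
  \begin{equation}
    \label{eq:P}
    \tr(LP_F(S))=\tfrac{\mathrm d}{\mathrm dt}\big|_{t=0}\log F(e^{tL}\xi)
    \quad\text{for $L\in\End(\R^n)$ and $\Sp\xi=S$}\,;
  \end{equation}
  cf.~\cite[3.6, 3.8]{JKL}. Let $V_L(S)$ be the velocity at $t=0$ of the curve $e^{tL}[S]$ in~$\Gr$.
  It is linear in~$L$. It vanishes if and only if $L[S]\subseteq S$, and then
  $\tr(LP_F(S))=\tr(L|S)$. For $h:\Gr\to\R$ of class~$\cnt1$ we have
  \begin{equation}
    \label{eq:perturb}
    \tr(LP_{Fe^h}(S))=\tr(LP_F(S))+\uD h(S)V_L(S)\,.
  \end{equation}
  In particular, $P_F$ depends continuously on $F\in\cnt1(\Gr)$.
\end{miniremark}

\begin{miniremark}
  \label{mr:charts}
  A \emph{chart} is a linear identification of~$\R^n$ with $\R^k\times\R^m$, not necessarily
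  isometric. We identify $X\in\Mat=\Hom(\R^k,\R^m)$ with its graph and set
  \[
    \xi_X=(e_1,Xe_1)\wedge\dots\wedge(e_k,Xe_k)\,,\qquad u(X)=\log F(\xi_X)\,,\qquad
    Y=Y(X)=(\operatorname{grad}u(X))^*\,.
  \]
  Thus $\uD u(X)V=\tr(YV)$. We call $u$ the \emph{potential} of~$F$. Adding a compactly supported
  function~$h$ to~$u$ amounts to replacing $F$ by~$Fe^h$. If
  $L=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, then, to first order in~$t$,
  $e^{tL}\xi_X$ equals $(1+t\tr(a+bX))\,\xi_{X+t(c+dX-Xa-XbX)}$. Hence
  \begin{gather}
    \label{eq:LP}
    \tr(LP_F(X))=\tr(a+bX)+\uD u(X)(c+dX-Xa-XbX)\,,\\
    \label{eq:PQ}
    P_F(X)=\begin{pmatrix}\id\\X\end{pmatrix}\begin{pmatrix}\id-YX&Y\end{pmatrix},\qquad
    Q_F(X)=\begin{pmatrix}-Y\\\id-XY\end{pmatrix}\begin{pmatrix}-X&\id\end{pmatrix}.
  \end{gather}
  For $X,X'\in\Mat$, $\Delta=X-X'$, and $Y'=Y(X')$, multiplication gives
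  \begin{equation}
    \label{eq:QPQ}
    Q_F(X')P_F(X)Q_F(X')=\begin{pmatrix}-Y'\\\id-X'Y'\end{pmatrix}
    \Delta\,(Y-Y'+Y\Delta Y')\begin{pmatrix}-X'&\id\end{pmatrix}.
  \end{equation}
  Since $P_F(S)$ and $P_F(T)$ are projections, we also have
  \begin{equation}
    \label{eq:square}
    Q_F(T)P_F(S)Q_F(T)=Q_F(T)\bigl(P_F(S)-P_F(T)\bigr)^2Q_F(T)\quad\text{for $S,T\in\Gr$}\,.
  \end{equation}
\end{miniremark}

\begin{definition}
  For $S,T\in\Gr$ we set
  \[
    \Psi_F(T,S)=\tr(Q_F(T)P_F(S))=k-\tr(P_F(T)P_F(S))=\tfrac12\tr\bigl((P_F(S)-P_F(T))^2\bigr)\,.
  \]
  If $F$ is of class~$\cnt2$, we define the quadratic form
  $H_F(T)(V)=\frac12\tr\bigl((\uD P_F(T)V)^2\bigr)$ on the tangent space of~$\Gr$ at~$T$. We call $F$
  \emph{regular} if it is of class~$\cnt2$ and $H_F(T)$ is positive definite for each~$T$.
\end{definition}

\begin{miniremark}
  \label{mr:regular}
  In a chart, \eqref{eq:QPQ} yields
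  \begin{equation}
    \label{eq:Psi}
    \begin{gathered}
      \Psi_F(X',X)=\tr((Y-Y')\Delta)+\tr(Y\Delta Y'\Delta)\,,\\
      H_F(X)(V)=\uD^2u(X)(V,V)+\tr(YVYV)\,.
    \end{gathered}
  \end{equation}
  If $F$ is regular, then $\Psi_F(T,S)\ge\gamma|S-T|^2$ near the diagonal, uniformly under small
  $\cnt2$~perturbations of~$F$. Regularity is the Legendre condition of Carath\'eodory's theory of
  multiple integrals~\cite{Car}. An analogous positivity condition appears in optimal
  transport~\cite{KM}.
\end{miniremark}

\begin{miniremark}
  \label{mr:adapted}
  A chart is \emph{adapted} to~$F$ at~$T$ if $T=\R^k\times\{0\}$ and $\ker P_F(T)=\{0\}\times\R^m$.
  The second condition means $\uD u(0)=0$. A normal~$L$ at~$T$ has $a=0$ and $c=0$, and then
  \eqref{eq:LP} reads $\tr(bX)+o(|X|)$, which forces $b=0$. Hence, in an adapted chart, every normal
  at~$T$ has the form
  \[
    L_d=\begin{pmatrix}0&0\\0&d\end{pmatrix}\quad\text{with $d\in\End(\R^m)$}\,,\qquad\text{and}\qquad
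    \tr(L_dP_F(X))=\uD u(X)(dX)\,.
  \]
  The choice $d=\id$ gives $Q_F(T)$.
\end{miniremark}

\begin{lemma}[\protect{cf.~\cite[4.15]{JKL}}]
  \label{lem:normals}
  If $F\in\AC$, then $F$ has a non-zero normal at each $T\in\Gr$.
\end{lemma}

\begin{proof}
  Otherwise $0$ is an interior point of the convex hull of $\{Q_F(T)P_F(S):S\in\Gr\}$ in
  $\Hom(\R^n,\ker P_F(T))$. Then $Q_F(T)\int P_F\ud\mu=0$ for some probability measure~$\mu$ which is
  not a Dirac measure. The image of $\int P_F\ud\mu$ lies in~$T$, contrary to~$\AC$.
\end{proof}

\section{Totally convex integrands}
\label{sec:total}

\begin{miniremark}
  We show that $\STC$ is equivalent to injectivity of the map $[T\mapsto\ker P_F(T)]$. That $\AC$
  implies this injectivity was observed in~\cite[4.6, 4.7]{JKL}. Minimising the ratio of area to
  projected area, as we do below, underlies the notion of normality of Busemann and
  Straus~\cite{BS}.
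\end{miniremark}

\begin{theorem}
  \label{thm:AC_STC}
  Let $F$ be an integrand.
  \begin{enumerate}
  \item \label{i:inj} $F\in\STC$ if and only if $[T\mapsto\ker P_F(T)]$ is injective. In that case
    the projection in the definition of~$\STC$ is $P_F(T)$.
  \item \label{i:suff} If $F\in\AC$, or if $F$ is regular, then $F\in\STC$.
  \item \label{i:nec} If $F\in\STC$, then $|\det(P_F(T)P_F(S)|T)|<1$ for $S\ne T$. If $F$ is also of
    class~$\cnt2$, then $H_F\ge0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Given an $m$-dimensional subspace~$K$, take a chart with $K=\{0\}\times\R^m$. It covers exactly the
  planes complementary to~$K$, and $u(X)\to\infty$ as $|X|\to\infty$. By~\eqref{eq:PQ},
  $\ker P_F(X)=K$ if and only if $\uD u(X)=0$. The projection along~$K$ onto $X_0\in\Mat$ maps each
  $\xi_X$ to~$\xi_{X_0}$ and annihilates the simple $k$-vectors whose planes lie outside the chart.
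  It therefore has the property required in~$\STC$ if and only if $X_0$ is the unique minimum point
  of~$u$.

  Assume injectivity and take $K=\ker P_F(T)$. Then $T$ is the only critical point of~$u$, so it is
  the unique minimum point. Conversely, let $P$ be a projection onto~$T$ as in~$\STC$ and take
  $K=\ker P$. Then $T$ is the unique minimum point of~$u$. Hence $\ker P_F(T)=K$, and $K$
  determines~$T$. This proves~\ref{i:inj}.

  If $\ker P_F(S)=\ker P_F(T)$, then $\frac12(P_F(S)+P_F(T))$ has rank at most~$k$, so $\AC$ gives
  $S=T$. If $F$ is regular, then by~\eqref{eq:Psi} every critical point of~$u$, in any chart, is a
  non-degenerate local minimum. The trajectories of $-\operatorname{grad}u$ are bounded, so the
  basins of attraction of these points are disjoint open sets covering~$\Mat$. Thus there is only one
  critical point, and~\ref{i:suff} follows.

  If $F\in\STC$ and $\Sp\xi=T\ne S$, then $F(P_F(T)P_F(S)\xi)\le F(P_F(S)\xi)<F(\xi)$. This is the
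  bound on the determinant. In a chart adapted at~$T$ the origin minimises~$u$, so
  $H_F(T)=\uD^2u(0)\ge0$.
\end{proof}

\begin{proposition}
  \label{prop:norms}
  The inclusion $\STC\subseteq\SPC$ holds. A regular integrand is associated to a strictly convex
  norm~$\varphi$ of class~$\cnt1$ which is totally convex in the sense of~\cite[5.14]{JKL}, i.e.,
  $\operatorname{grad}\varphi(\xi)$ is simple whenever $\xi\ne0$ is simple.
\end{proposition}

\begin{proof}
  Let $F\in\STC$ and let $\Xi$ be the compact set of simple~$\xi$ with $F(\xi)=1$. For $\xi\in\Xi$
  and $T=\Sp\xi$ put $\eta(\xi)=|\xi|^{-2}P_F(T)^*\xi$. This $k$-vector is simple, and
  $P_F(T)\zeta=(\eta(\xi)\bullet\zeta)\xi$ for $\zeta\in\ext k\R^n$. The map $\eta$ is odd and
  continuous, and
  \[
    \eta(\xi)\bullet\xi'<1=\eta(\xi)\bullet\xi\quad\text{for distinct $\xi,\xi'\in\Xi$}\,.
  \]
  For $t>0$ let $\omega(t)$ be the infimum of~$1$ and of the numbers $1-\eta(\xi)\bullet\xi'$ with
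  $|\xi-\xi'|\ge t$. Then $\omega$ is positive and non-decreasing. Hence
  $\theta(t)=(\diam\Xi)^{-2}\int_0^t\tau\omega(\tau)\ud\tau$ is increasing and strictly convex, and
  $\theta(t)\le\omega(t)$ for $0<t\le\diam\Xi$. The function
  \[
    g(\zeta)=\max\{\eta(\xi)\bullet\zeta+\theta(|\zeta-\xi|):\xi\in\Xi\}
  \]
  is even, strictly convex, coercive, and equal to~$1$ on~$\Xi$. So $\{g\le1\}$ is the unit ball of a
  strictly convex norm to which $F$ is associated.

  Now let $F$ be regular. Then $\Xi$ is a manifold of class~$\cnt2$ and $\nu=\eta/|\eta|$ is
  Lipschitzian. In a chart adapted at $\Sp\xi$ we have $\eta(\xi)\bullet\xi'=e^{u(0)-u(X)}$ for
  $\xi'\in\Xi$ near~$\xi$ and $X=\Sp\xi'$. Thus the maximum at $\xi'=\xi$ is non-degenerate, and
  compactness gives $\nu(\xi)\bullet(\xi-\xi')\ge\gamma|\xi-\xi'|^2$ on $\Xi\times\Xi$. Put
  $p(\xi)=\xi-\rho\nu(\xi)$. For small $\rho>0$ and large~$R$,
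  \[
    \nu(\xi)\bullet(p(\xi)-p(\xi'))\ge\gamma|\xi-\xi'|^2-\tfrac\rho2|\nu(\xi)-\nu(\xi')|^2
    \ge\tfrac1{2R}|p(\xi)-p(\xi')|^2\,.
  \]
  Hence the closed ball $B_\xi$ with centre $p(\xi)-R\nu(\xi)$ and radius~$R$ contains~$p[\Xi]$. Let
  $D$ be the Minkowski sum of $\bigcap_{\xi\in\Xi}B_\xi$ and the closed ball of radius~$\rho$
  about~$0$. It is symmetric and strictly convex, as both summands are. Each of its boundary points
  lies on a ball contained in~$D$, so it has only one supporting hyperplane there. Finally, each
  $\xi\in\Xi$ belongs to~$D$ and maximises $[\zeta\mapsto\nu(\xi)\bullet\zeta]$ on~$D$. The norm with
  unit ball~$D$ has the required properties.
\end{proof}

\begin{corollary}
  \label{cor:codim1}
  If $k\in\{1,n-1\}$, then $\SPC\subseteq\SAC$.
\end{corollary}

\begin{proof}
  All $k$-vectors are simple. So if $\eta$ supports the strictly convex unit ball at~$\xi$ and
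  $\eta\bullet\xi=1$, the map $[\zeta\mapsto(\eta\bullet\zeta)\xi]$ is induced by a projection
  onto~$\Sp\xi$. Thus $F\in\STC$. For $S\ne T$ the map $P_F(T)P_F(S)|T$ is the identity on the
  hyperplane $S\cap T$ of~$T$. Hence $\Psi_F(T,S)=1-\det(P_F(T)P_F(S)|T)>0$
  by~\ref{thm:AC_STC}\ref{i:nec}.
\end{proof}

\begin{corollary}
  \label{cor:lq}
  Suppose $2\le k\le n-2$ and $4<q<\infty$. The integrand associated to the $\ell^q$~norm in
  Pl\"ucker coordinates lies in $\SPC\setminus\STC$; in particular, it fails~$\AC$. It is smooth for
  $q=6$.
\end{corollary}

\begin{proof}
  The norm is strictly convex and of class~$\cnt2$. In the standard chart let $X$ and~$V$ have upper
  left blocks $\bigl(\begin{smallmatrix}x&1\\1&y\end{smallmatrix}\bigr)$ and $\diag(1,-1)$, and zeros
  elsewhere. For small $x$ and~$y$,
  \[
    e^{qu}=3+(1-xy)^q+|x|^q+|y|^q\,,\qquad Y_{12}=Y_{21}=e^{-qu}\bigl(1+(1-xy)^{q-1}\bigr)\,.
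  \]
  Since $q>4$, at $x=y=t$ we get, up to errors $o(t^2)$,
  \[
    u_x^2=u_y^2=\tfrac1{16}t^2,\quad u_{xx}=u_{yy}=\tfrac{3q-4}{16}t^2,\quad
    u_{xy}=-\tfrac14+\tfrac{3q-4}8t^2,\quad Y_{12}Y_{21}=\tfrac14-\tfrac{q-2}8t^2.
  \]
  By~\eqref{eq:Psi},
  \[
    H_F(X)(V)=u_{xx}+u_{yy}+u_x^2+u_y^2-2(u_{xy}+Y_{12}Y_{21})=-\tfrac{q-1}8t^2+o(t^2)\,.
  \]
  This is negative for small $t\ne0$, and~\ref{thm:AC_STC}\ref{i:nec} applies.
\end{proof}

\section{Stability of the atomic condition}
\label{sec:stability}

\begin{miniremark}
  Here we prove~\ref{intro:interior}. We start with a local form of the transport of normals used
  in~\cite[6.8, 7.4]{JKL}, which is needed again in section~\ref{sec:separation}.
\end{miniremark}

\begin{lemma}
  \label{lem:transport}
  Suppose $F$ is regular, $F$ has a strict normal at~$T$, and $U$ is a compact neighbourhood of~$T$.
  There exist $L\in\End(\R^n)$, $\gamma>0$, and a neighbourhood~$U'$ of~$T$ such that
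  \[
    \tr\bigl(Q_G(T')LQ_G(T')P_G(S)\bigr)\ge\gamma|S-T'|^2\quad\text{for $T'\in U'$ and $S\in\Gr$}
  \]
  whenever $G$ is an integrand of class~$\cnt2$ close enough to~$F$ both in~$\cnt1(\Gr)$ and
  in~$\cnt2(U)$.
\end{lemma}

\begin{proof}
  In an adapted chart the strict normal is some $L_d$, and $\uD^2u(0)(V,dV)\ge0$ for $V\in\Mat$. As
  $\Psi_F(T,\cdot)$ is positive on a punctured neighbourhood of~$T$, the normal stays strict when we
  add a small positive multiple of~$\id$ to~$d$. Having done so, set $L=L_d$. By~\eqref{eq:PQ},
  \[
    \tr\bigl(L(\uD P_F(0)V)^2\bigr)=\uD^2u(0)(V,dV)>0\quad\text{for $V\ne0$}\,.
  \]
  Let $X,X'$ lie in a small open ball $U''\subseteq U$ about~$0$ and let $G$ be close to~$F$. Then
  $Q_G(X')LQ_G(X')$ is close to~$L$, and $P_G(X)-P_G(X')$ differs from $\uD P_F(0)(X-X')$ by a small
  multiple of $|X-X'|$. So~\eqref{eq:square} gives the inequality for $S,T'\in U''$. Outside~$U''$
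  the function $\tr(LP_F(\cdot))$ has a positive minimum. The inequality for $S\notin U''$ follows by
  continuity once $U'\subseteq U''$ is small and $G$ is close to~$F$.
\end{proof}

\begin{theorem}
  \label{thm:interior}
  For an integrand $F$ of class~$\cnt2$ the following are equivalent:
  \begin{enumerate}
  \item \label{i:QEC} $F\in\QEC$;
  \item \label{i:int} all integrands in some $\cnt2$~neighbourhood of~$F$ satisfy~$\AC$;
  \item \label{i:reg} $F$ is regular and $F\in\SEC$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~\ref{i:QEC}. Then $F\in\SEC\subseteq\AC$, so $H_F\ge0$ by~\ref{thm:AC_STC}. In an adapted
  chart $\QEC$ gives $d$ with $\uD^2u(0)(V,dV)>0$ for $V\ne0$. Hence $\uD^2u(0)$ is non-degenerate,
  and~\ref{i:reg} holds. By~\ref{lem:transport} and compactness of~$\Gr$, \ref{i:reg} implies that a
  whole $\cnt2$~neighbourhood of~$F$ lies in~$\QEC$. This gives \ref{i:QEC} and~\ref{i:int}.

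  Assume~\ref{i:int}. Fix $T$ and an adapted chart, and put $H=\uD^2u(0)$. Let $\chi$ be a cut-off
  function equal to~$1$ near~$0$. Applying~\ref{thm:AC_STC} to the potential $u-\eps\chi|X|^2$ with
  small $\eps>0$, we see that $H$ is positive definite. It remains to find a strict normal at~$T$.

  \emph{Step 1. There is $\gamma_0>0$ such that, for each smooth $h:\Gr\to\R$ which vanishes near~$T$
  and is small enough in~$\cnt2$, the integrand $Fe^h$ has a normal $L_d\ne0$ at~$T$ with $d$ in the
  closed convex cone}
  \[
    \mathcal D=\{d\in\End(\R^m):H(X,dX)\ge\gamma_0|X|\,|dX|\text{ for }X\in\Mat\}\,.
  \]
  Let $E_1,\dots,E_{2km}$ list the standard basis vectors of~$\Mat$ and their negatives. Choose a
  smooth~$w$ with compact support in $\Mat\setminus\{0\}$ such that $w(X)=E_j\bullet X$ near the
  sphere $\{|X|=j\}$ for each~$j$. For $0<\lambda\le1$ put $h_\lambda(X)=\eps\lambda^2w(X/\lambda)$.
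  The $\cnt2$~norm of~$h_\lambda$ is at most~$C\eps$. So we may fix $\eps>0$ such that
  $Fe^{h+h_\lambda}\in\AC$ for all~$\lambda$ and all small~$h$. The chart is adapted to these
  integrands, and~\ref{lem:normals} provides normals $L_{d_\lambda}$ with $|d_\lambda|=1$.

  Let $d$ be a limit point of~$d_\lambda$ as $\lambda\downarrow0$. Since $h_\lambda\to0$ in~$\cnt1$,
  $L_d$ is a normal of~$Fe^h$. For $|X|=1$ evaluate the inequality defining the
  normal~$L_{d_\lambda}$ at the plane $\lambda jX$, divide by~$\lambda^2j$, and pass to the limit.
  This gives
  \[
    jH(X,dX)+\eps E_j\bullet dX\ge0\,.
  \]
  Choosing $j$ with $E_j\bullet dX\le-(km)^{-1/2}|dX|$ yields the claim with
  $\gamma_0=\frac12\eps(km)^{-3/2}$.

  \emph{Step 2. If $d\in\mathcal D\setminus\{0\}$, then $H(X,dX)>0$ for $X\ne0$, and all eigenvalues
  of~$d$ have positive real part.}
  Suppose $dX=0$ with $X\ne0$. Testing the definition of~$\mathcal D$ with $X\pm tX'$ and letting
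  $t\downarrow0$ gives $\pm H(X,dX')\ge\gamma_0|X|\,|dX'|$ for all~$X'$. Hence $d=0$, a contradiction.
  This proves the first assertion. Consequently $H(e^{-td}X,e^{-td}X)$ decays exponentially as
  $t\to\infty$, which proves the second.

  In particular, $\mathcal D_1=\mathcal D\cap\{\tr d=1\}$ is a compact convex base of~$\mathcal D$.
  Moreover, if $d\in\mathcal D_1$, $S\ne T$, and $V_{L_d}(S)=0$, then
  \begin{equation}
    \label{eq:fixed}
    \tr(L_dP_F(S))=\tr(L_d|S)>0\,,
  \end{equation}
  because $T$ is the generalised kernel of~$L_d$.

  \emph{Step 3.} Step~1 with $h=0$ gives a normal $L_{d_0}$ of~$F$ with $d_0\in\mathcal D_1$. By
  Step~2, $\tr(L_{d_0}P_F(X))\ge\gamma|X|^2$ near~$0$. So the set
  $Z=\{S\ne T:\tr(L_{d_0}P_F(S))=0\}$ is compact. If some $d_1$ satisfies $\tr(L_{d_1}P_F(S))>0$ for
  all $S\in Z$, then $L_{d_0+td_1}$ is a strict normal for small $t>0$, since
  $\tr(L_{d_1}P_F(X))=O(|X|^2)$.

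  Otherwise the separation theorem gives finitely many distinct $S_i\in Z$ and numbers $\mu_i>0$ with
  \[
    \textstyle\sum_i\mu_i\tr(L_dP_F(S_i))=0\quad\text{for all $d\in\End(\R^m)$}\,.
  \]
  By~\eqref{eq:fixed}, the linear map $[d\mapsto(V_{L_d}(S_i))_i]$ has no zero on~$\mathcal D_1$.
  Separating the image of~$\mathcal D_1$ from the origin, we find a smooth~$h$ vanishing near~$T$
  with $\sum_i\mu_i\uD h(S_i)V_{L_d}(S_i)<0$ for all $d\in\mathcal D_1$. After scaling, $h$ is as
  small as Step~1 requires. By~\eqref{eq:perturb}, $\sum_i\mu_i\tr(L_dP_{Fe^h}(S_i))<0$ for all
  $d\in\mathcal D_1$, which contradicts Step~1.
\end{proof}

\section{Strictness of the inclusions}
\label{sec:separation}

\begin{miniremark}
  In this section $2\le k\le n-2$. The basic tool is~\ref{lem:flatten}, which flattens a regular
  integrand at one plane and then prescribes its leading Taylor term there. We use it
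  in~\ref{lem:path} to leave~$\SAC$ through regular integrands, and in~\ref{thm:STC_not_AC} to destroy
  all normals at a plane. In~\ref{lem:one_pair} we find an integrand which fails~$\SAC$ at only one
  pair of planes. Flattening it gives the examples of~\ref{thm:exposed}. Objects attached to an
  integrand~$\tilde F$ carry a tilde.
\end{miniremark}

\begin{lemma}
  \label{lem:flatten}
  Suppose $F$ is smooth and regular, a chart is adapted at~$T$ and scaled so that $u(0)=0$,
  $j\in\{1,2\}$, and $v$ is a convex homogeneous polynomial of degree~$2j$ on~$\Mat$. Let $B$ be a
  small enough closed ball about $0\in\Mat$, and let $\chi\ge0$ be smooth, compactly supported, and
  equal to~$1$ near~$B$. Then for all small $r,\eps>0$ there is a smooth integrand~$\tilde F$ with
  the following properties, where $C$ does not depend on $r$ and~$\eps$.
  \begin{enumerate}
  \item \label{i:conv} $\tilde F=F$ outside $\spt\chi$. As $(r,\eps)\to(0,0)$, $\tilde F\to F$
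    in~$\cnt1(\Gr)$ and in~$\cnt2$ on compact subsets of $\Gr\setminus\{T\}$.
  \item \label{i:germ} $\uD\tilde u=\eps\uD v+r^{-2j}u^j\uD u$ near~$0$.
  \item \label{i:hess} For $X\in B$ and $V\in\Mat$ we have $|\uD\tilde u(X)|\le C|X|$ and
    \[
      \uD^2\tilde u(X)(V,V)\ge\eps\uD^2v(X)(V,V)+3|\uD\tilde u(X)|^2|V|^2\,.
    \]
  \item \label{i:two} If $X,X'\in B$ are distinct and $R=\max\{|X|,|X'|\}$, then $\tilde\Psi(X',X)>0$
    and
    \[
      R\,|\tilde Q(X')\tilde P(X)\tilde Q(X')|\le C(R^2+\eps)^{1/2}\,\tilde\Psi(X',X)\,.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\ref{thm:AC_STC}, $u$ is positive off the origin, where it has a non-degenerate minimum. Fix a
  smooth non-decreasing $\sigma:[0,\infty)\to[0,1]$ with $\sigma(t)=t^j$ near~$0$ and $\sigma(t)=1$
  for $t\ge1$. Define $\phi$ by $\phi'(t)=\sigma(t/r^2)$ and $\phi(t)=t$ for $t\ge r^2$, and set
  \[
    \tilde u=\phi\circ u+\eps\chi v\,.
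  \]
  Then~\ref{i:germ} holds. So does~\ref{i:conv}, because $0\le\phi'\le1$ and $\phi\circ u=u$ outside
  a ball of radius~$Cr$.

  Assume that $r$, $\eps$, and the radius of~$B$ are at most~$1$, and put
  $s(t)=\min\{1,t/r\}^{2j}$. Note that $s(t)\ge t^{2j}$ for $t\le1$. On a small ball~$B$ the function
  $\phi'(u(X))$ is comparable to~$s(|X|)$, and $|\uD u|^2\le Cu$. Moreover,
  $0\le t\phi''(t)\le C\phi'(t)$ and
  $\uD^2(\phi\circ u)=\phi'(u)\uD^2u+\phi''(u)\uD u\otimes\uD u$. Hence on~$B$, with constants
  independent of $r$, $\eps$, and the radius of~$B$,
  \begin{gather*}
    \gamma s(|X|)|V|^2\le\uD^2(\phi\circ u)(X)(V,V)\le Cs(|X|)|V|^2\,,\\
    |\uD\tilde u(X)|\le Cs(|X|)|X|+C\eps|X|^{2j-1}\,,\qquad
    |\uD\tilde u(X)|^2\le C(|X|^2+\eps)s(|X|)\,.
  \end{gather*}
  This gives~\ref{i:hess} when $B$ and~$\eps$ are small.

  For~\ref{i:two} put $\Delta=X-X'$, let $M$ be the mean of the Hessian of~$\tilde u$ over the segment
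  from $X'$ to~$X$, and set $D=\tr((\tilde Y-\tilde Y')\Delta)=M\Delta\bullet\Delta$. A quarter of the
  segment consists of points of norm at least~$R/2$. So the eigenvalues of~$M$ lie between
  $\gamma s(R)$ and $C(s(R)+\eps R^{2j-2})\le Cs(R)(1+\eps R^{-2})$. Thus
  \[
    |\Delta|^2\le CD/s(R)\quad\text{and}\quad
    |\tilde Y-\tilde Y'|^2=|M\Delta|^2\le Cs(R)(1+\eps R^{-2})D\,.
  \]
  It follows that
  \[
    R\,|\tilde Y-\tilde Y'|\,|\Delta|\le C(R^2+\eps)^{1/2}D\quad\text{and}\quad
    |\tilde Y|\,|\tilde Y'|\,|\Delta|^2\le C(R^2+\eps)D\,.
  \]
  For small $B$ and~$\eps$, \eqref{eq:Psi} gives $\tilde\Psi(X',X)\ge D/2>0$, and~\eqref{eq:QPQ}
  completes the proof.
\end{proof}

\begin{miniremark}
  \label{mr:R}
  Let $\mathcal R$ be the set of smooth regular integrands with $|P_F(S)-S_\natural|<\frac18$ for all
  $S\in\Gr$. It contains the area integrand $F\equiv1$, for which $\Psi_F(T,S)=\frac12|S-T|^2$.
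  Suppose $F\in\mathcal R$ and $\Psi_F(T,S)\le0$. Write $P_F(S)-P_F(T)=S_\natural-T_\natural+E$ with
  $|E|<\frac14$. Then $|S-T|^2\le2|S-T||E|+|E|^2$, whence $|P_F(S)-P_F(T)|\le(2+\sqrt2)|E|<1$. So
  $P_F(T)$ is injective on~$S$ and $P_F(S)$ is injective on~$T$, i.e.,
  \begin{equation}
    \label{eq:close}
    P_F(T)[S]=T\quad\text{and}\quad P_F(S)[T]=S\,.
  \end{equation}
\end{miniremark}

\begin{lemma}
  \label{lem:path}
  There is a smooth $h:\Gr\to\R$ such that $e^{th}\in\mathcal R$ for $0\le t\le1$ and $\Psi_{e^h}$
  takes a negative value.
\end{lemma}

\begin{proof}
  Let $u(X)=\frac12\log\det(\id+X^*X)$ be the potential of the area integrand in the standard chart.
  Let $V_0,W\in\Mat$ have upper left blocks $2^{-1/2}\diag(1,-1)$ and $\diag(1,1)$, and zeros
  elsewhere. Put $v(X)=|X|^2-(V_0\bullet X)^2$. We have $W\bullet V_0=0$ and $\tr((W^*V_0)^2)=1$. So
  there is $C_0$ with
  \[
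    \tr((W^*V)^2)\ge\tfrac12|V|^2-C_0v(V)\quad\text{for $V\in\Mat$}\,.
  \]
  Apply~\ref{lem:flatten} with $j=1$ and this~$v$. For $\alpha>0$ with $C_0\alpha^2\le2\eps$ and for
  $0<\delta\le1$ define
  \[
    \beta(X)=\bigl((W\bullet X)^2+\delta^2\bigr)^{1/2}\,,\qquad h=\tilde u-u+\alpha\chi\beta\,.
  \]
  The function $\beta$ is convex, and $\beta$ and~$\uD\beta$ are bounded on $\spt\chi$ uniformly
  in~$\delta$. Hence $\alpha\chi\beta$ is $O(\alpha)$ in~$\cnt1$ and its Hessian is bounded below
  by~$-C\alpha$. By~\ref{lem:flatten}\ref{i:conv} and~\eqref{eq:Psi} we may fix $r$, $\eps$,
  and~$\alpha$ so small that, for all $\delta$ and all $0\le t\le1$, the bound
  $|P_{e^{th}}(S)-S_\natural|<\frac18$ holds on~$\Gr$ and $H_{e^{th}}$ is positive definite
  outside~$B$.

  On~$B$ the potential of~$e^{th}$ is $\bar u+t\alpha\beta$, where $\bar u=(1-t)u+t\tilde u$. For
  $t<1$ and $V\ne0$ we have there
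  \[
    \uD^2\bar u(V,V)>2\eps v(V)+3|\uD\bar u|^2|V|^2\,.
  \]
  Indeed, this holds for $t=0$ as $B$ and~$\eps$ are small, its non-strict form holds for $t=1$
  by~\ref{lem:flatten}\ref{i:hess}, and the right-hand side is convex in~$t$. The matrix $Y$
  of~$e^{th}$ is $\bar Y+pW^*$, where $\bar Y$ corresponds to~$\bar u$ and $|p|\le\alpha$. Since
  $|W^*V|\le|V|$,
  \[
    \tr(YVYV)\ge\bigl(-|\bar Y|^2-2|p||\bar Y|+\tfrac12p^2\bigr)|V|^2-C_0p^2v(V)
    \ge-3|\bar Y|^2|V|^2-2\eps v(V)\,.
  \]
  By~\eqref{eq:Psi} and convexity of~$\beta$, we conclude that $e^{th}\in\mathcal R$ for $0\le t<1$.

  Now consider $e^h$ at $X'=-\frac\delta2W$ and $X=\tau V_0+\frac\delta2W$, where $\tau>0$ is small.
  As $\delta\downarrow0$,
  \[
    \Delta\to\tau V_0\,,\qquad Y'\to-2^{-1/2}\alpha W^*\,,\qquad
    Y\to\tilde Y(\tau V_0)+2^{-1/2}\alpha W^*\,.
  \]
  By~\ref{lem:flatten}\ref{i:germ}, $\tilde Y(\tau V_0)=O(\tau^3)$. So by~\eqref{eq:Psi} the limit of
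  $\Psi_{e^h}(X',X)$ is $-\frac12\alpha^2\tau^2+O(\tau^4)$. Fix $\tau$ and then $\delta$ so that
  $\Psi_{e^h}(X',X)<0$. Finally, replace $h$ by~$th$ with $t<1$ close to~$1$.
\end{proof}

\begin{theorem}
  \label{thm:STC_not_AC}
  There is a smooth regular integrand which fails~$\AC$. It belongs to~$\STC$ and is associated to a
  strictly convex, totally convex norm of class~$\cnt1$.
\end{theorem}

\begin{proof}
  Let $f_1,\dots,f_m$ be the standard basis of~$\R^m$, let $U=\lin\{f_1,\dots,f_{m-1}\}$, and define
  $J:U\to\R^m$ by $Jf_i=f_{i+1}$. Set
  \[
    E=\{X\in\Mat:Xe_1\in U,\ Xe_2=JXe_1\}\,.
  \]
  If $d\in\End(\R^m)$ and $dE\subseteq E$, then $df_i\in U$ and $df_{i+1}=Jdf_i$ for $i<m$. Thus
  $df_1$ can be shifted $m-2$ times without leaving~$U$. So $df_1$ is a multiple of~$f_1$, and $d$ is
  a multiple of~$\id$.

  By~\ref{lem:path} there are $F\in\mathcal R$ and $S,T$ with $\Psi_F(T,S)<0$.
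  Apply~\ref{lem:flatten} at~$T$ with $j=1$ and $v(X)=|\pi X|^2$, where $\pi$ is the orthogonal
  projection of~$\Mat$ onto~$E^\perp$. Fix $r$ and~$\eps$ so small that $\tilde\Psi(T,S)<0$ and
  $\tilde H$ is positive definite outside $\Int B$.

  Let $L_d$ be a normal of~$\tilde F$ at~$T$. The quadratic term of $\uD\tilde u(X)(dX)\ge0$ gives
  $\pi X\bullet\pi(dX)\ge0$ for all~$X$. Replacing $X$ by $X+tX'$ with $X'\in E$ and $t\in\R$, we get
  $dE\subseteq E$. So $L_d$ is a multiple of~$\tilde Q(T)$. But $\tilde\Psi(T,\cdot)$ is negative
  at~$S$ and positive on $B\setminus\{0\}$. Hence $L_d=0$.

  Let $G_\delta$ have the potential $\tilde u+\delta\chi|X|^2$. On~$B$, by~\eqref{eq:Psi}
  and~\ref{lem:flatten}\ref{i:hess},
  \[
    H_{G_\delta}(X)(V)\ge\bigl(3|\uD\tilde u|^2+2\delta-(|\uD\tilde u|+2\delta|X|)^2\bigr)|V|^2
    \ge(2\delta-8\delta^2|X|^2)|V|^2\,.
  \]
  So $G_\delta$ is regular for small $\delta>0$. Unit normals of~$G_\delta$ at~$T$ along a sequence
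  $\delta\downarrow0$ would accumulate at a unit normal of~$\tilde F$. Hence, for small~$\delta$,
  there are none, and $G_\delta\notin\AC$ by~\ref{lem:normals}. The remaining assertions follow
  from~\ref{thm:AC_STC} and~\ref{prop:norms}.
\end{proof}

\begin{lemma}
  \label{lem:one_pair}
  There exist $F\in\mathcal R$ and planes $S\ne T$ such that $\Psi_F\ge0$ and the only zeros
  of~$\Psi_F$ off the diagonal are $(T,S)$ and~$(S,T)$. Moreover, $Q_F(T)P_F(S)Q_F(T)\ne0$ and
  $F\in\QEC\setminus\SAC\subseteq\SEC\setminus\SAC$.
\end{lemma}

\begin{proof}
  Let $\mathcal V$ be the space of functions on~$\Gr$ spanned by the function $h$ of~\ref{lem:path}
  and the polynomials of degree at most~$7$ in the entries of~$S_\natural$. The differentials of a
  member of~$\mathcal V$ at any four distinct planes may be prescribed at will. Give the
  finite-dimensional space~$\mathcal V$ a scalar product. The sets
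  \[
    \mathcal O=\{g\in\mathcal V:e^g\in\mathcal R\}\quad\text{and}\quad
    \Omega=\{g\in\mathcal O:e^g\in\SAC\}
  \]
  are open; for~$\Omega$ use~\ref{mr:regular} near the diagonal and compactness away from it. Since
  $0\in\Omega$ and $h\notin\Omega$, \ref{lem:path} shows that $\mathcal O$ contains a boundary point
  of~$\Omega$. Take $g_1\in\Omega$ so close to it that a point $g_0$ of $\mathcal V\setminus\Omega$
  nearest to~$g_1$ lies in~$\mathcal O$. The open ball with centre~$g_1$ and radius $|g_1-g_0|$ lies
  in~$\Omega$. Hence $F=e^{g_0}$ satisfies $\Psi_F\ge0$, and $\Psi_F(T,S)=0$ for some $S\ne T$.

  For any such pair, by~\eqref{eq:perturb}, the differential of $[g\mapsto\Psi_{e^g}(T,S)]$ at~$g_0$
  is
  \[
    g\mapsto-\uD g(T)V_{P_F(S)}(T)-\uD g(S)V_{P_F(T)}(S)\,.
  \]
  Both tangent vectors in this formula are non-zero by~\eqref{eq:close}. So different unordered
  pairs give linearly independent functionals on~$\mathcal V$. On the other hand,
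  $[g\mapsto\Psi_{e^g}(T,S)]$ is positive on the ball and vanishes at its boundary point~$g_0$. So
  each of these functionals is a multiple of $[g\mapsto g\bullet(g_1-g_0)]$. Therefore the pair is
  unique.

  By~\eqref{eq:close}, $S$ is a point $X_0$ of any chart adapted at~$T$. Put $Y_0=Y(X_0)$.
  By~\eqref{eq:PQ},
  \[
    Q_F(T)P_F(S)Q_F(T)=L_{X_0Y_0}\quad\text{and}\quad P_F(T)P_F(S)|T=\id-Y_0X_0\,.
  \]
  If $X_0Y_0=0$, then $Y_0X_0$ is nilpotent, which contradicts~\ref{thm:AC_STC}\ref{i:nec}. So there
  is $d$ with $\tr(L_dP_F(S))>0$. Near~$T$ we have $|\tr(L_dP_F(X))|\le C|X|^2\le C\Psi_F(T,X)$. Hence
  $Q_F(T)+tL_d$ is a strict normal at~$T$ for small $t>0$. The same argument applies at~$S$, and
  $Q_F(T')$ is a strict normal at every other plane~$T'$. Thus $F\in\SEC$, and $F\in\QEC$
  by~\ref{thm:interior}.
\end{proof}

\begin{theorem}
  \label{thm:exposed}
  Each of the classes $\EC\setminus\SEC$ and $\AC\setminus\EC$ contains a smooth integrand.
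\end{theorem}

\begin{proof}
  Take $F$, $S$, and~$T$ from~\ref{lem:one_pair}, and a chart adapted at~$T$ with $u(0)=0$. As above,
  write $S=X_0$ and $Y_0=Y(X_0)$. Put
  \[
    \ell=\uD u(X_0)\,,\quad\text{so that}\quad\ell(X)=\tr(Y_0X)\,,\quad\ell\ne0\,,\quad
    \ell(X_0)=\Psi_F(T,S)=0\,.
  \]
  For $j\in\{1,2\}$ apply~\ref{lem:flatten} with $v=\ell^{2j}$ and $S\notin\spt\chi$. Then
  $\uD\tilde u(X_0)=\ell$, and near~$0$
  \begin{equation}
    \label{eq:germ}
    \uD\tilde u(X)=2j\eps\,\ell(X)^{2j-1}\ell+r^{-2j}u(X)^j\uD u(X)\,,
  \end{equation}
  where the last term is $O(|X|^{2j+1})$. We show that for small $r$ and~$\eps$ the choice $j=1$ gives
  $\tilde F\in\EC\setminus\SEC$, and $j=2$ gives $\tilde F\in\AC\setminus\EC$.

  \emph{Step 1. $\tilde F$ has a strict normal at each $T'\ne T$, and $\tilde\Psi(T,\cdot)$ is
  non-negative and vanishes only at $T$ and~$S$.}
  The sets and constants chosen in this step do not depend on $r$ and~$\eps$, provided these are
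  small. Choose $L$ with $\tr(LQ_F(T)P_F(S)Q_F(T))=2$ and set
  \[
    \Theta(T',S')=\tr\bigl(\tilde Q(T')L\tilde Q(T')\tilde P(S')\bigr)\,.
  \]
  By~\ref{lem:flatten}\ref{i:conv} there are an open neighbourhood $U$ of~$S$, disjoint from
  $\spt\chi$, and an open ball $B_1\subseteq B$ about~$0$ with $\Theta\ge1$ on $B_1\times U$. We have
  $\tilde P=P_F$ on~$U$, and $|\tilde P(X')-P_F(T)|\le C|X'|$ on~$B$
  by~\ref{lem:flatten}\ref{i:hess}. So there is $C_1>0$ with
  $\tilde\Psi(X',S')\ge\Psi_F(T,S')-C_1|X'|$ on $B_1\times U$. For $X'\in B_1$ define
  \[
    N(X')=\tilde Q(X')+2C_1|X'|\,\tilde Q(X')L\tilde Q(X')\,.
  \]
  This endomorphism vanishes on the plane~$X'$, and
  \begin{equation}
    \label{eq:N}
    \tr\bigl(N(X')\tilde P(S')\bigr)=\tilde\Psi(X',S')+2C_1|X'|\,\Theta(X',S')\,.
  \end{equation}
  For $S'\in U$ this is at least $\Psi_F(T,S')+C_1|X'|$, which is positive unless $X'=0$ and $S'=S$.
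  By~\ref{lem:flatten}\ref{i:two} there is an open ball $B_2\subseteq B_1$ about~$0$ such
  that~\eqref{eq:N} is at least $\frac12\tilde\Psi(X',S')>0$ for distinct $X',S'\in B_2$. Outside
  $B_2\cup U$ the function $\Psi_F(T,\cdot)$ has a positive minimum. So~\eqref{eq:N} is positive
  there too when $X'$ lies in a small open ball $B_3\subseteq B_2$ about~$0$.

  This proves the claim for $T'\in B_3$, including the statement on $\tilde\Psi(T,\cdot)$. For $T'$
  in the compact set $\Gr\setminus B_3$ it follows from~\ref{lem:transport}
  and~\ref{lem:flatten}\ref{i:conv}, because $F$ is regular and $F\in\SEC$.

  \emph{Step 2. $\tilde F\in\AC$.}
  Let $\mu$ be a probability measure such that the image of $A=\int\tilde P\ud\mu$ lies in some
  $T'\in\Gr$. If $T'\ne T$, a strict normal $N$ at~$T'$ satisfies $NA=0$, so $\mu$ is concentrated
  at~$T'$. If $T'=T$, then $\tilde Q(T)A=0$. Taking the trace gives $\spt\mu\subseteq\{S,T\}$. Hence
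  $0=\tilde Q(T)A=\mu\{S\}\,Q_F(T)P_F(S)$, and $\mu$ is concentrated at~$T$.

  From now on $r$ and~$\eps$ are fixed, with $2\eps|\tr((Y_0X_0)^2)|<1$. We shall use that if $\ell'$
  is linear and $\ell\,\ell'\ge0$ on~$\Mat$, then $\ell'$ vanishes on $\ker\ell$, and in particular
  at~$X_0$.

  \emph{Step 3. If $j=2$, then $\tilde F\notin\EC$.}
  Suppose $g=\tr\bigl(\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\tilde P(\cdot)\bigr)$
  attains its minimum at~$T$. By~\eqref{eq:LP},
  \[
    0\le g(X)-g(0)=\tr(bX)+\uD\tilde u(X)(c+dX-Xa-XbX)\,.
  \]
  Expand at~$0$ using~\eqref{eq:germ}. The linear term gives $b=0$. The next term is the cubic
  $4\eps\ell(X)^3\ell(c)$, so $\ell(c)=0$. The quartic term then gives $\ell(X)^3\ell(dX-Xa)\ge0$, so
  $\ell(dX_0-X_0a)=0$. Consequently
  \[
    g(X_0)-g(0)=\ell(c)+\ell(dX_0-X_0a)=0\,.
  \]
  Every hyperplane supporting $\hull{\tilde F}$ at~$\tilde P(T)$ thus contains~$\tilde P(S)$, and
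  $\tilde P(T)$ is not exposed.

  \emph{Step 4. If $j=1$, then $\tilde F\in\EC\setminus\SEC$.}
  If $L_d$ is a normal at~$T$, then~\eqref{eq:germ} gives $\ell(X)\ell(dX)\ge0$ for all~$X$. Hence
  $\tr(L_d\tilde P(S))=\ell(dX_0)=0$, and $\tilde F\notin\SEC$.

  By Steps 1 and~2 it remains to expose~$\tilde P(T)$. Define $c\in\Mat$ by $\uD^2u(0)(c,\cdot)=\ell$;
  then $\ell(c)>0$ and $\uD u(X)c=\ell(X)+O(|X|^2)$. Put $b=-2\eps\ell(c)Y_0$ and
  $g=\tr\bigl(\bigl(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\bigr)\tilde P(\cdot)\bigr)$. By
  \eqref{eq:LP} and~\eqref{eq:germ}, near~$0$,
  \begin{gather*}
    g(X)=r^{-2}u(X)\uD u(X)c-\uD\tilde u(X)(XbX)=O\bigl(|X|^2|\ell(X)|+|X|^4\bigr)\,,\\
    \tilde\Psi(T,X)=2\eps\ell(X)^2+r^{-2}u(X)\uD u(X)X\ge\gamma\bigl(\ell(X)^2+|X|^4\bigr)\,.
  \end{gather*}
  So $|g|\le C\tilde\Psi(T,\cdot)$ near~$T$, while
  $g(S)=\ell(c)\bigl(1+2\eps\tr((Y_0X_0)^2)\bigr)>0$. By Step~1, for small $t>0$ the function
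  $\tilde\Psi(T,\cdot)+tg$ vanishes at~$T$ and is positive elsewhere. It is a linear function
  of~$\tilde P(\cdot)$, so $\tilde P(T)$ is exposed.
\end{proof}

\section{Failure of the rank condition in all intermediate dimensions}
\label{sec:rank}

\begin{miniremark}
  A half-space containing $\hull F$ bounds the growth of~$F$ along a linear flow; compare the
  discussion of accretivity in~\cite[5.12]{JKL}. If a norm degenerates along a flag of subspaces
  of~$\ext k\R^n$, such bounds survive only for flows preserving the flag. We
  prove~\ref{intro:universal} by choosing flags with few symmetries. For $(n,k)=(5,2)$ the first
  member of our flag is spanned by the five $2$-vectors of~\cite[8.7]{JKL}. We write
  $\varkappa(L)\zeta=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}e^{tL}\zeta$ for $\zeta\in\ext k\R^n$,
  and $e_I$ for the standard basis $k$-vectors.
\end{miniremark}

\begin{lemma}
  \label{lem:flow}
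  Let $A\in\mathcal A$. Then $A\notin\Int\hull F$ if and only if there is $L$ with $\tr L=0$, $|L|=1$,
  and
  \begin{equation}
    \label{eq:flow}
    F(e^{tL}\xi)\le e^{t\tr(LA)}F(\xi)\quad\text{for $t\ge0$ and simple $\xi$}\,.
  \end{equation}
  Consequently, the set of pairs $(F,A)$ with $A\in\Int\hull F$ is open when integrands carry the
  topology of uniform convergence.
\end{lemma}

\begin{proof}
  By separation in~$\mathcal A$, we have $A\notin\Int\hull F$ if and only if some traceless unit~$L$
  satisfies $\tr(LP_F(S))\le\tr(LA)$ for all~$S$. By~\eqref{eq:P} this is the differential form
  of~\eqref{eq:flow}. Inequality~\eqref{eq:flow} passes to limits of $L$ and~$A$ and to uniform limits
  of~$F$, and the admissible $L$ form a compact set.
\end{proof}

\begin{lemma}
  \label{lem:flag}
  Let $\{0\}=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_p$ be subspaces of~$\ext k\R^n$ spanned by
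  simple $k$-vectors. For $0<\eps\le1$ let $F_\eps$ be associated to the inner-product norm
  \[
    \varphi_\eps(\zeta)=\Bigl(\textstyle\sum_{i=0}^p\eps^{-2i}\dist(\zeta,Z_i)^2\Bigr)^{1/2}\,.
  \]
  Suppose $\eps_\nu\to0$, $A_\nu\to A$ in~$\mathcal A$, and $A_\nu\notin\Int\hull{F_{\eps_\nu}}$. Then
  there is $L\ne0$ with $\tr L=0$ such that
  \[
    \varkappa(L)[Z_i]\subseteq Z_i\quad\text{for all $i$}\,,\qquad
    |e^{tL}\xi|\le e^{t\tr(LA)}|\xi|\quad\text{for $t\ge0$ and simple $\xi\in Z_1$}\,.
  \]
\end{lemma}

\begin{proof}
  Let $L_\nu$ be given by~\ref{lem:flow} and let $L$ be a limit point. If $i\ge1$ and $\xi\in Z_i$ is
  simple, then $\varphi_\eps(\xi)\le i^{1/2}\eps^{1-i}|\xi|$. So~\eqref{eq:flow} gives
  \[
    \dist(e^{tL_\nu}\xi,Z_i)\le\eps_\nu^i\varphi_{\eps_\nu}(e^{tL_\nu}\xi)
    \le i^{1/2}\eps_\nu e^{t\tr(L_\nu A_\nu)}|\xi|\to0\,.
  \]
  Thus $e^{tL}\xi\in Z_i$ for $t\ge0$, and $\varkappa(L)\xi\in Z_i$. The second assertion also follows
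  from~\eqref{eq:flow}, because $\varphi_\eps\ge|\cdot|$ with equality on~$Z_1$.
\end{proof}

\begin{theorem}
  \label{thm:universal}
  Suppose $2\le k\le n-2$ and $\mathcal B\subseteq\mathcal A$ is compact. If $n=4$, assume that
  $\mathcal B$ is a single point. Then $\mathcal B\subseteq\Int\hull F$ for some integrand~$F$
  associated to an inner-product norm on~$\ext k\R^n$.
\end{theorem}

\begin{proof}
  It suffices to find a flag for which the conclusion of~\ref{lem:flag} fails for every
  $A\in\mathcal B$. Then $F=F_\eps$ works for small~$\eps$.

  \emph{The case $n\ge5$.} Read indices modulo~$n$ and call the sets $\{i+1,\dots,i+k\}$
  \emph{intervals}. Let $Z_1$ be spanned by the $e_I$ with $I$ an interval. Let $Z_2=Z_1+\R\xi_*$,
  where $\xi_*$ is simple and all its Pl\"ucker coordinates are non-zero. Suppose $\varkappa(L)$
  preserves $Z_1$ and~$Z_2$. We show that $L$ is a multiple of~$\id$.

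  Let $b=a+s$ with $1\le s\le n-1$. If $I$ is an interval containing $a$ but not~$b$, and
  $I'=(I\setminus\{a\})\cup\{b\}$, then the coefficient of~$e_{I'}$ in $\varkappa(L)e_I$ is
  $\pm L_{ba}$. There are $\min\{s,n-s,k,n-k\}$ such intervals~$I$. Since $2\le k\le n-2$, the set $I'$
  is an interval only if $I'=I\pm1$. This happens for one~$I$ if $s=k$, for one~$I$ if $s=n-k$, and
  otherwise not at all. As $\min\{k,n-k\}\ge2$, and $k\ge3$ in case $n=2k$, some $I'$ is not an
  interval. Hence $L_{ba}=0$, and $L=\diag(l_1,\dots,l_n)$.

  Next, $\varkappa(L)\xi_*-\lambda\xi_*\in Z_1$ for some~$\lambda$. So $\sum_{i\in I}l_i=\lambda$ for
  each $k$-element set~$I$ which is not an interval. Put $J=\{4,\dots,k+2\}$ if $k\le n-3$, and
  $J=\{3\}\cup\{5,\dots,n\}$ if $k=n-2$. Neither $J\cup\{1\}$ nor $J\cup\{2\}$ is an interval, so
  $l_1=l_2$. By cyclic symmetry all $l_i$ are equal.

  \emph{The case $n=4$, $k=2$, $\mathcal B=\{A\}$.} The values of $[T\mapsto\tr(T_\natural A)]$ at a
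  plane and at its orthogonal complement add up to~$2$. As $\Gr$ is connected, the value~$1$ is
  attained. So we may choose the orthonormal basis such that $\tr(DA)=0$, where $D=\diag(1,1,-1,-1)$.

  Let $Z_1=\lin\{e_{12},e_{34}\}$. Identify $\sum M_{ij}\,e_i\wedge e_{j+2}\in Z_1^\perp$ with the
  $2\times2$ matrix~$M$. Let $Z_2$, $Z_3$, and $Z_4$ be the sums of~$Z_1$ with the spaces of scalar,
  diagonal, and symmetric matrices respectively. They are spanned by simple $2$-vectors: for
  $\zeta\in Z_1^\perp$ and suitable~$t$, the wedge square of $\zeta+e_{12}+te_{34}$ vanishes.

  Let $L$ be as in~\ref{lem:flag}. Invariance of~$Z_1$ means that $L$ is block diagonal, with blocks
  $a$ and~$d$. Then $\varkappa(L)M=aM+Md^*$ on~$Z_1^\perp$. Invariance of~$Z_2$ gives
  $d^*=\lambda\id-a$, so $\varkappa(L)M=\lambda M+aM-Ma$. Invariance of~$Z_3$ makes $a$ diagonal, and
  invariance of~$Z_4$ makes it scalar. Hence $L=\tau D$ with $\tau\ne0$, and $\tr(LA)=0$. But $e^{tL}$
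  multiplies one of $e_{12}$ and~$e_{34}$ by~$e^{2|\tau|t}$. This contradicts the inequality
  in~\ref{lem:flag}.
\end{proof}

\begin{example}
  \label{ex:42}
  On $\Gr(4,2)$ three planes are enough to violate (AC1). Put
  \begin{align*}
    \xi_1&=e_{12}\,,&\eta_1&=e_{12}+3e_{13}+e_{14}+2e_{23}\,,\\
    \xi_2&=e_{34}\,,&\eta_2&=e_{34}+3e_{24}+e_{14}+2e_{23}\,,\\
    \xi_3&=(e_1+e_3)\wedge(e_2+e_4)\,,&\eta_3&=-e_{14}-2e_{23}\,.
  \end{align*}
  Then $\eta_i\bullet\xi_j$ equals $1$ for $i=j$ and $0$ otherwise. As in~\cite[8.6]{JKL}, such data
  are realised by an inner-product norm: if
  \[
    \varphi(\zeta)^2=\textstyle\sum_{i=1}^3(\eta_i\bullet\zeta)^2
    +\dist(\zeta,\lin\{\xi_1,\xi_2,\xi_3\})^2\,,
  \]
  then $\varphi(\xi_i)=1$ and $\operatorname{grad}\varphi(\xi_i)=\eta_i$. Let $F$ be associated
  to~$\varphi$. Writing $\xi_i=y\wedge z$, we get from~\eqref{eq:P}
  \[
    P_F(\Sp\xi_i)x=\bigl(\eta_i\bullet(x\wedge z)\bigr)y+\bigl(\eta_i\bullet(y\wedge x)\bigr)z\,.
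  \]
  The sum of these three projections has rank one:
  \[
    \begin{pmatrix}1&0&-2&0\\0&1&3&1\\0&0&0&0\\0&0&0&0\end{pmatrix}
    +\begin{pmatrix}0&0&0&0\\0&0&0&0\\1&3&1&0\\0&-2&0&1\end{pmatrix}
    +\begin{pmatrix}-1&0&2&0\\0&2&0&-1\\-1&0&2&0\\0&2&0&-1\end{pmatrix}
    =\begin{pmatrix}0&0&0&0\\0&3&3&0\\0&3&3&0\\0&0&0&0\end{pmatrix}.
  \]
\end{example}

\end{document}
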